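# The Complete Lasso Tradeoff Diagram in Finite Samples and Beyond Gaussian Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which pairs of power and false discovery proportion can the Lasso produce? Wang, Yang, Bu and Su answered this question in the limit of linear sparsity, for Gaussian designs, Gaussian noise and a fixed prior. We extend their diagram in two ways. For Gaussian designs, we prove it at every sample size, dimension and sparsity level, for every signal and every noise independent of the design, simultaneously over the entire Lasso path. A model of size $R$ obeys the diagram up to an error of order $\sqrt{\log(np)/R}$, and this order is optimal at polynomial confidence levels. Under linear sparsity, we prove that the same diagram governs every i.i.d. design with mean zero and finite variance, again for all signals and all penalties. The second result requires a condition on the noise, and we show that it is false without one.

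## 1 Introduction

Suppose we observe a design $X\in\mathbb R^{n\times p}$ and a response $y=X\beta+z$, where the support $S$ of $\beta$ has size $k$ and $1\le k<p$. For $\lambda>0$, the Lasso is

$$\widehat\beta(\lambda)\in\arg\min_b\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1 .$$

Let $T(\lambda)$ and $V(\lambda)$ count the nonzero coordinates of $\widehat\beta(\lambda)$ inside and outside $S$, and let $R=T+V$. The true positive proportion and the false discovery proportion are

$$\mathrm{TPP}=T/k,\qquad \mathrm{FDP}=V/\max(R,1).$$

An analyst knows neither the effect sizes nor the noise, and usually picks $\lambda$ after seeing the data. We therefore ask for the set of all pairs (TPP, FDP) that a Lasso path can visit, with no restriction on $\beta$ or $\lambda$.

### 1.1 Prior Art and Our Contribution

Su, Bogdan and Candès [14] found a curve $q^\star$ below which the path cannot go when $n/p\to\delta$ and $k/p\to\epsilon$. Wang, Yang and Su [19] showed that very heterogeneous effects trace this curve. Wang, Yang, Bu and Su [18] then identified the whole achievable region $\mathcal D_{\epsilon,\delta}$. All three papers rest on the state evolution of Bayati and Montanari [4]. They assume Gaussian designs, Gaussian noise and a fixed prior with finite second moment, and their uniform limits require $\lambda$ to stay away from zero. For other designs, [18] offers simulations only.

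Later work has strengthened state evolution in the proportional regime. Miolane and Montanari [11] give finite-sample bounds that are uniform over sparse balls and over compact intervals of penalties. Their accuracy for $R/p$ is about $p^{-1/6}$. Celentano, Montanari and Wei [6] allow correlated Gaussian designs, and Li and Wei [10] study the limit $\lambda\to0$. Han and Shen [9] prove universality of the Lasso, including its support size, at a fixed penalty and under stronger moment assumptions. Zhang et al. [20] treat dependent non-Gaussian features under a Poincaré inequality, but study prediction rather than selection.

We prove two theorems.

- Theorem 1 is a finite-sample diagram for Gaussian designs. Its only constant is absolute. It assumes no relation among $n,p,k$, no bound on the signal, no distribution for the noise and no range for $\lambda$.
- Theorem 2 shows that $\mathcal D_{\epsilon,\delta}$ is the complete diagram for every i.i.d. design with mean zero and finite variance, uniformly over signals and penalties.

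For Theorem 1 we count the knots of the path with a Kac–Rice formula. Such formulas have been applied to smooth empirical risks in [1], and the use of the estimator and its subgradient as coordinates goes back to [21]. For Theorem 2 we combine Gordon's inequality [8, 15] with the Lindeberg method [7], following the strategy of Oymak and Tropp [12] and of [9]. The chord inequality in Lemma A.1(a) is due to [14], and our extremal signals adapt those of [14, 19].

## 2 Main Results

Rescaling the design does not change the set of models on the path, so we give its entries unit variance. Let $W\sim N(0,1)$, with density $\phi$ and distribution function $\Phi$. Let $\eta_\alpha(x)=\operatorname{sign}(x)(|x|-\alpha)_+$, and define

$$\pi(\mu,\alpha)=\mathbb P(|\mu+W|>\alpha),\qquad \rho(\mu,\alpha)=\mathbb E\big(\eta_\alpha(\mu+W)-\mu\big)^2 .$$

At $\mu=\pm\infty$ these functions extend continuously to $1$ and $1+\alpha^2$. At $\mu=0$ they equal

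$$a=a(\alpha)=2\Phi(-\alpha),\qquad \rho_0=\rho_0(\alpha)=(1+\alpha^2)a-2\alpha\phi(\alpha).$$

The region $\mathcal D_{\epsilon,\delta}$ of [18] consists of the pairs $(\mathrm{tpp},\mathrm{fdp})$ with

$$0\le \mathrm{tpp}\le1,\qquad q^\star(\mathrm{tpp})\le \mathrm{fdp}\le1-\epsilon,\qquad \tfrac\epsilon\delta\,\mathrm{tpp}+\mathrm{fdp}\le1 .$$

Here $q^\star(0)=0$ and $q^\star(u)=(1-\epsilon)a(\alpha^\star)/[(1-\epsilon)a(\alpha^\star)+\epsilon u]$, where $\alpha^\star$ is the largest root of

$$\frac{(1-\epsilon)\rho_0+\epsilon(1+\alpha^2)-\delta}{\epsilon(1+\alpha^2-\rho_0)}=\frac{1-u}{1-a}.\tag{1}$$

If there is no root, the power $u$ is excluded.

### 2.1 The Finite-Sample Tradeoff Diagram

In finite samples it is better to work with counts. For $0\le s\le k$ and $0\le\alpha<\infty$, set

$$t(s,\alpha)=s+(k-s)a,\qquad v(\alpha)=(p-k)a,\qquad \Psi(s,\alpha)=s(1+\alpha^2)+(p-s)\rho_0 .$$

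These are the expected numbers of true and false discoveries, and the risk, of soft thresholding when $s$ signals are infinitely strong and the others are infinitely weak.

**Definition 2.1.** The feasible region $\mathcal K=\mathcal K_{n,p,k}$ consists of the origin and all points $(t,v)=(t(s,\alpha),v(\alpha))$ such that (1) $\Psi(s,\alpha)\le n$ and (2) $t+v\le n$.

**Lemma 2.2.** *The map $(t,v)\mapsto(t/k,\,v/(t+v))$ sends $\mathcal K\setminus\{0\}$ onto $\mathcal D_{k/p,n/p}\cap\{\mathrm{tpp}>0\}$, and this set is dense in $\mathcal D_{k/p,n/p}$.*

The proof is in Appendix A. We measure errors on the square-root scale,

$$d\big((T,V),(t,v)\big)=|\sqrt T-\sqrt t|+|\sqrt V-\sqrt v| .$$

**Theorem 1 (The finite-sample diagram).** *There is an absolute constant $C$ with the following property. Let $n\ge1$, $1\le k<p$, $0<\gamma<1$ and $L=\log(np/\gamma)$, and let $X$ have i.i.d. $N(0,1)$ entries.*

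*(a) For every $\beta$ with $k$ nonzero entries and every $z$ independent of $X$, with probability at least $1-\gamma$,*

$$\sup_{\lambda>0}\ d\big((T(\lambda),V(\lambda)),\mathcal K\big)\le C\sqrt L .$$

*(b) For every $(t,v)\in\mathcal K$ there are a vector $\beta$ with $k$ nonzero entries, a level $\sigma>0$ and a rule $\widehat\lambda(X,y)$ such that, if $z\sim N(0,\sigma^2I)$, then with probability at least $1-\gamma$,*

$$d\big((T(\widehat\lambda),V(\widehat\lambda)),(t,v)\big)\le C\sqrt L .$$

The FDP is the squared sine of the polar angle of $(\sqrt T,\sqrt V)$. So part (a) says that every nonempty model on the path satisfies

$$|\mathrm{TPP}-\mathrm{tpp}|\le 2C\sqrt{L/k},\qquad |\mathrm{FDP}-\mathrm{fdp}|\le C\sqrt{L/R}\tag{2}$$

for some $(\mathrm{tpp},\mathrm{fdp})\in\mathcal D_{k/p,n/p}$. Appendix C shows that the order $\sqrt L$ cannot be improved in general when $\gamma\le1/(np)$. Taking $\gamma=1/p$, we can read off three regimes.

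**Case 1: linear sparsity.** We recover the diagram of [18] with error $O(\sqrt{\log p/p})$ on all models of size proportional to $p$. The error tends to zero as soon as $R\gg\log p$.

**Case 2: sublinear sparsity.** Suppose $\log p\ll k\ll p$ and $n\sim2ck\log(p/k)$. Then the set of achievable limits is the rectangle $[0,\min(c,1)]\times[0,1]$, so power has a ceiling but no longer trades off against the FDP.

Indeed, $v\le n$ forces $\alpha^2\ge(2-o(1))\log(p/k)$, so $t\le n/\alpha^2+ka\le(c+o(1))k$. Conversely, take $s=uk$ with $0<u<\min(c,1)$, and let $v$ be any fixed positive multiple of $k$. Then $\alpha^2\sim2\log(p/k)$, and both constraints hold because $\Psi=(u/c+o(1))n$ and $t+v=o(n)$.

**Case 3: no false discoveries.** Suppose $k\le p/2$ and $\log^2p\ll n\le p$. If $V=0$, the nearby point of $\mathcal K$ has $v=O(\log p)$, so $\alpha^2\ge(2-o(1))\log p$. Hence every model on the path without false discoveries has at most $(1+o(1))n/(2\log p)$ variables. This matches the thresholds of [17, 19], for arbitrary signals and noise.

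### 2.2 The Diagram for Non-Gaussian Designs

**Theorem 2 (The universal diagram).** *Let $n/p\to\delta\in(0,\infty)$ and $k/p\to\epsilon\in(0,1)$. Let the entries of $X$ be i.i.d. from a fixed law with mean zero and variance one.*

*(a) Let $z=\sigma\zeta$, where $\zeta$ is independent of $X$ and has i.i.d. entries from a fixed law with $\mathbb E\zeta_1^2=1$. Let $\sigma\ge0$ and $\beta$ depend on $n$ in any way. For each $\omega>0$, with probability tending to one, every Lasso solution at every $\lambda>0$ with $R\ge\omega p$ has $(\mathrm{TPP},\mathrm{FDP})$ within $\omega$ of $\mathcal D_{\epsilon,\delta}$.*

*(b) Every point of $\mathcal D_{\epsilon,\delta}$ is the limit in probability of $(\mathrm{TPP},\mathrm{FDP})$ for some sequence of signals, Gaussian noise and rules $\widehat\lambda(X,y)$.*

The solution need not be unique for discrete designs, and both parts hold for every choice of solution. In part (b), any prescribed accuracy is reached by signals taking finitely many values that do not depend on $n$.

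In view of Theorem 1, one might hope to allow arbitrary noise in Theorem 2. A single outlier rules this out, as we prove in Appendix C.

**Proposition 2.3.** *For all $\epsilon,\delta$ there are a two-point entry law with mean zero and variance one, a constant $\omega>0$, signals, and deterministic noise vectors with one nonzero coordinate, such that with probability tending to one some Lasso solution has $R\ge\omega p$ and $\mathrm{FDP}\ge1-\epsilon+\omega$.*

## 3 Proofs

Write $r=y-X\widehat\beta(\lambda)$ and $\widehat\alpha=\lambda/\|r\|$. The latter is the tuning parameter of the square-root Lasso [5]. We first show that the path approximately satisfies state evolution, in the following sense.

Given $\beta$ and $\sigma$, call $(T,V,\alpha)$ **$\Delta$-consistent** if, for some $\tau>0$ and $\mu=\beta/\tau$,

$$d\Big((T,V),\Big(\sum_{j\in S}\pi(\mu_j,\alpha),\,v(\alpha)\Big)\Big)\le\Delta,\qquad
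\bigg|\Big(\frac{\sigma^2}{\tau^2}+\sum_{j=1}^p\rho(\mu_j,\alpha)\Big)^{1/2}-\sqrt n\bigg|\le\Delta .\tag{3}$$

The passage from consistency to the diagram is deterministic and serves both theorems. It uses the elementary facts collected in Lemma A.1.

### 3.1 Proof of Part (a) of Theorem 1

**Lemma 3.1.** *If $(T,V,\alpha)$ is $\Delta$-consistent and $\sqrt{T+V}\le\sqrt n+\Delta$, then $d((T,V),\mathcal K)\le18\Delta$.*

*Proof.* The sum $t=\sum_S\pi(\mu_j,\alpha)$ lies in $[ka,k]$, so it equals $t(s,\alpha)$ for some $s\in[0,k]$. Summing the chord inequality of Lemma A.1(a) gives $\Psi(s,\alpha)\le\sum_j\rho(\mu_j,\alpha)$. Therefore $\Psi$ and $t+v$ are both at most $n'=(\sqrt n+2\Delta)^2$. By Lemma A.1(c), $(ct,cv)\in\mathcal K$ for $c=(n/n')^6$. Its distance from $(t,v)$ is at most $(1-\sqrt c)\sqrt{2n'}\le12\sqrt2\,\Delta$. ∎

Let $A$ be the support of $\widehat\beta(\lambda)$, and let $B=\{j:|X_j^\top r|=\lambda\}\supseteq A$. Gaussian columns are almost surely in general position. The solution is then unique and continuous in $\lambda$, and the columns in $B$ are linearly independent, for all $\lambda>0$ [16].

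Call $\lambda$ a **knot** if $A\ne B$. The largest knot is $\|X^\top y\|_\infty$, where $A$ is empty. By continuity, the support is constant between knots, and it is sandwiched between the sets $A$ and $B$ of each adjacent knot.

The next lemma is the main step. It bounds the probability of any event at the knots by a polynomial multiple of the corresponding probability for soft thresholding.

**Lemma 3.2.** *Let $n\ge2$ and $z\sim N(0,\sigma^2I)$ with $\sigma\ge0$. Almost surely there are finitely many knots, and $|B|=|A|+1$ at each of them. For every Borel set $\mathcal F$ of pairs $(A,\alpha)$,*

$$\mathbb P\big((A,\widehat\alpha)\in\mathcal F\text{ at some knot}\big)\le Cn^2p^2\sup_{\tau>0}\mathbb P(\mathcal E_\tau).$$

*Here $\mu=\beta/\tau$, $g\sim N(0,I_p)$, and $\mathcal E_\tau$ is the event that some $\alpha\in\{|\mu_j+g_j|:j\le p\}$ satisfies $(\operatorname{supp}\eta_\alpha(\mu+g),\alpha)\in\mathcal F$ and*

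$$\sqrt n\le\ell(\alpha):=\big(\sigma^2/\tau^2+\|\eta_\alpha(\mu+g)-\mu\|^2\big)^{1/2}\le\sqrt n+1 .$$

*Proof.* **Knots as zeros of a random field.** Treat the noise as a column with index $0$ that is never selected. Thus $y=\widetilde X\widetilde\beta$, where $\widetilde\beta=(\sigma,\beta)$ and $\widetilde X$ is a standard Gaussian $n\times(p+1)$ matrix. For $b\in\mathbb R^p$ put

$$e=\widetilde\beta-(0,b),\qquad r=\widetilde Xe,\qquad F(b)=\widetilde X^\top r/\|r\| .$$

Fix $A\subsetneq B\subseteq\{1,\dots,p\}$ with $R=|A|\le n-1$, and fix signs $\varsigma_B$. Complements are taken in $\{0,\dots,p\}$. For $x=(b_A,\alpha,u_{B^c})$, extend $b$ by zeros and set $u_B=\alpha\varsigma_B$. Let $\mathcal M$ be the open set of $x$ such that

$$\varsigma_ib_i>0\ \ (i\in A),\qquad \alpha>0,\qquad |u_i|<\alpha\ \ (i\notin B\cup\{0\}),\qquad u^\top e>0 .$$

By the KKT conditions, the knots with data $(A,B,\varsigma_B)$ correspond to the zeros in $\mathcal M$ of $G(x)=F(b)-u$. This field is almost surely smooth, because $e$ ranges over nonzero vectors in a fixed subspace of dimension at most $n$.

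**The law at one point.** Fix $b$, and let $P=I-ee^\top/\|e\|^2$. The vector $r$ is independent of $\widetilde XP$. Hence the component of $F$ along $e$ has the $\chi_n$ law, and its orthogonal component is an independent standard Gaussian. So $F$ has density

$$c_n\,\phi_{p+1}(u)\big(u^\top e/\|e\|\big)_+^{n-1},\qquad c_n=\frac{\sqrt{2\pi}}{2^{n/2-1}\Gamma(n/2)},\tag{4}$$

where $\phi_{p+1}$ is the standard Gaussian density. Moreover,

$$\|r\|=F^\top e,\qquad \frac{\partial F}{\partial b_A}=-\frac{\Lambda_{\cdot A}}{\|r\|},\qquad \Lambda=\widetilde X^\top\Big(I-\frac{rr^\top}{\|r\|^2}\Big)\widetilde X .$$

Conditioning on $r$ shows that $\Lambda$ is independent of $F$ and is Wishart with $n-1$ degrees of freedom and covariance $P$.

If $|B|\ge R+2$, then $\mathcal M$ has dimension at most $p$. A $C^1$ random field with bounded one-point densities almost surely has no zero when its domain has smaller dimension than its target [2, Proposition 6.11]. We may therefore assume $B=A\cup\{j\}$, in which case

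$$|\det DG|=\big|\det[\Lambda_{BA},\varsigma_B]\big|\,/\,\|r\|^R .$$

At a zero, $\Lambda_{BA}=X_B^\top X_A-\alpha^2\varsigma_B\varsigma_A^\top$. The numerator is then $|\det[X_B^\top X_A,\varsigma_B]|$. This determinant is a nonzero polynomial in $X$, so almost surely all zeros are nondegenerate.

For any set $I$ of size $R$, we have

$$|\det\Lambda_{IA}|^2\le\det\Lambda_{II}\det\Lambda_{AA},\qquad \mathbb E\det\Lambda_{II}=\frac{(n-1)!}{(n-1-R)!}\det P_{II}.$$

Also $\det P_{II}\le1$ and $\det P_{AA}=\|\widetilde\beta_{A^c}\|^2/\|e\|^2$. Expanding along the last column and applying Cauchy–Schwarz gives

$$\mathbb E\big|\det[\Lambda_{BA},\varsigma_B]\big|\le n\,\frac{(n-1)!}{(n-1-R)!}\,\frac{\|\widetilde\beta_{A^c}\|}{\|e\|}.\tag{5}$$

**The expected number of zeros.** Let $O$ be open with compact closure in $\mathcal M$. By the inverse function theorem, the number of zeros in $O$ is at most the lower limit, as $\varepsilon\to0$, of $\int_O\mathbf 1\{\|G\|<\varepsilon\}|\det DG|\,dx$ divided by the volume of the $\varepsilon$-ball. Fatou's lemma, (4) and (5) therefore bound its expectation by $\int_OJ(x)\,dx$, where

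$$J(x)=n\,c_n(n-1)!\ \phi_{p+1}(u)\,\frac{(u^\top e)^{n-1-R}}{(n-1-R)!\,\|e\|^{n-1}}\cdot\frac{\|\widetilde\beta_{A^c}\|}{\|e\|}.$$

The bound extends to Borel subsets of $\mathcal M$ by regularity.

**Comparison with a Gaussian density.** Choose the unique $\tau$ in the grid $\{(1+n^{-1/2})^i:i\in\mathbb Z\}$ for which $\ell=\|e\|/\tau$ lies in $[\sqrt n,\sqrt n+1)$. Apply $m^i/i!\le\exp(m)$ with $m=u^\top e/\tau$, and complete the square. This gives

$$J(x)\le n\,\Big[c_n(n-1)!\,\frac{\exp(\ell^2/2)}{\ell^{n-1}}\Big]\,\tau^{-R}\phi_{p+1}(u-e/\tau)\,\frac{\|\widetilde\beta_{A^c}\|}{\|e\|}.$$

Stirling's formula gives $c_n(n-1)!\le Cn^{n/2}\exp(-n/2)$. The logarithmic derivative of the bracket in $\ell$ is at most $2$ on this interval, so the bracket is at most $C\sqrt n$. Since $|\widetilde\beta_i|\le\|e\|$ for $i\notin A$, the last factor is at most

$$w(\tau)=\sum_{i=0}^p\frac{|\widetilde\beta_i|}{\sqrt n\,\tau}\,\mathbf 1\{|\widetilde\beta_i|\le2\sqrt n\,\tau\}.$$

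Each nonzero coordinate contributes a geometric series over the grid, so $\sum_\tau w(\tau)\le2(k+1)(\sqrt n+1)$. This is why the sizes of the coefficients play no role.

Finally, for fixed $\tau$, substitute $g=u-e/\tau$. The substitution is affine, with Jacobian $\tau^{-R}$. On the coordinates $1,\dots,p$ it gives

$$b/\tau=\eta_\alpha(\mu+g),\qquad \alpha=|\mu_j+g_j|,\qquad \ell=\ell(\alpha).$$

For fixed $j$, different pairs $(A,\varsigma_B)$ have disjoint images. Summing over these pairs, and then over $j$ and $\tau$, bounds the expected number of knots in $\mathcal F$ by $Cn^{3/2}p\sum_\tau w(\tau)\mathbb P(\mathcal E_\tau)$. This proves the inequality. Taking $\mathcal F$ to be everything shows that the number of knots is finite. ∎

**Lemma 3.3.** *In the setting of Lemma 3.2, with probability at least $1-\gamma$, the triple $(T,V,\widehat\alpha)$ is $C\sqrt L$-consistent at every knot.*

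*Proof.* Fix $\tau$ and $x\ge1$. A sum $N$ of independent Bernoulli variables satisfies $|\sqrt N-\sqrt{\mathbb EN}|\le\sqrt x$ with probability at least $1-2\exp(-x)$, by Chernoff's bound. Apply this to the true and false counts of $\eta_\alpha(\mu+g)$, at the thresholds where their means are integers. By monotonicity in $\alpha$, the first inequality in (3) then holds for all $\alpha$ with $\Delta=2\sqrt x+2$.

Next, $\ell(\alpha)$ is $1$-Lipschitz in $g$ and $\sqrt p$-Lipschitz in $\alpha$. Gaussian concentration on a grid of mesh $p^{-1/2}$ gives

$$\big|\ell(\alpha)-(\mathbb E\,\ell(\alpha)^2)^{1/2}\big|\le\sqrt{2x}+3\qquad\text{for all }\alpha\le\sqrt n+1+\sqrt{2x}.$$

These bounds, together with $\|g\|_\infty\le\sqrt{2x}$, fail with probability at most $Cnp\sqrt x\exp(-x)$.

Suppose they hold, and let $\alpha=|\mu_j+g_j|$ satisfy $\sqrt n\le\ell(\alpha)\le\sqrt n+1$. Coordinate $j$ is thresholded to zero, so $|\mu_j|\le\sqrt n+1$ and $\alpha$ is in the range above. The resulting triple is therefore $C\sqrt x$-consistent. Apply Lemma 3.2 to the set of pairs that are not, with $x$ a large multiple of $L$. ∎

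*Proof of Theorem 1(a).* The case $n=1$ is trivial because $R\le n$. For Gaussian noise of any level $\sigma\ge0$, Lemmas 3.1 and 3.3 give the claim at the knots. Every other model differs from the model at a knot by at most one variable.

For general noise, condition on $z$. By rotational invariance, the failure probability is a function $f(\|z\|)$, and $z=0$ has already been covered. Let $c\ge1$. The design $cX$ with noise $z$ produces the same models as the design $X$ with noise $z/c$. The density of $X$ is at most $c^{np}$ times that of $cX$. Hence $f(x)\le c^{np}f(x/c)$.

It follows that $f(x)\le3f(x')$ for all $x'\in[x\exp(-1/(np)),x]$. The norm of an $N(0,(x^2/n)I)$ vector falls in this interval with probability at least $1/(Cnp)$. Thus $f(x)$ is at most $Cnp$ times a failure probability under Gaussian noise. Replacing $\gamma$ by $\gamma/(Cnp)$ changes only the constant in the theorem. ∎

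### 3.2 Proof of Part (b) of Theorem 1

We construct the signal explicitly. Given an integer $0\le s\le k$ and $1\le\Delta\le\sqrt n$, put $q=\lfloor\Delta^2\rfloor$, $M=\lceil4(n+p)/\Delta^2\rceil$ and

$$\sigma^2=n,\qquad \beta_j=M^{2\lceil j/q\rceil}\ \ (j\le s),\qquad \beta_j=1/M\ \ (s<j\le k),\qquad \beta_j=0\ \ (j>k).\tag{6}$$

**Lemma 3.4.** *Suppose $\sqrt{\Psi(s,\alpha)}<\sqrt n-2\Delta$, and write $(t,v)=(t(s,\alpha),v(\alpha))$. Let $(T,V,\alpha')$ be $\Delta$-consistent for (6).*

*(i) If $\alpha'\ge\alpha$, then $\sqrt T\le\sqrt t+3\Delta$ and $\sqrt V\le\sqrt v+3\Delta$.*

*(ii) If $\alpha'\le\alpha$ and $\sqrt{T+V}<\sqrt n-5\Delta$, then $\sqrt T\ge\sqrt t-3\Delta$ and $\sqrt V\ge\sqrt v-3\Delta$.*

*Proof.* By (3), $1/\tau\le2$ and $\sum_j\rho(\mu_j,\alpha')\le4n$. Let $s'$ count the indices $j\le s$ with $\mu_j>1/M$. All but at most $q$ of them have $\mu_j>M$, and all remaining signals have $\mu_j\le2/M$. Lemma A.1(a) gives

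$$\Big|\sum_{S}\pi(\mu_j,\alpha')-t(s',\alpha')\Big|\le q+\frac{4n}{M^2}+\frac{2k}M\le2\Delta^2,\qquad \sum_j\rho(\mu_j,\alpha')\le\Psi(s',\alpha')+\frac{4k}{M^2}.$$

So $(T,V)$ is within $3\Delta$ of $(t',v')=(t(s',\alpha'),v(\alpha'))$. Part (i) follows because $s'\le s$.

For (ii), it suffices to show that $s'=s$. If not, then $M^2/\tau\le1/M$, so $\sigma^2/\tau^2\le n/M^6$. The second inequality in (3) now yields

$$\sqrt{\Psi(s',\alpha')}\ge\sqrt n-2\Delta>\sqrt{t'+v'} .$$

By Lemma A.1(b), $\Psi(s,\alpha)\ge\Psi(s',\alpha')$. This contradicts the hypothesis. ∎

*Proof of Theorem 1(b).* Let $\Delta\ge1$ be the bound in Lemma 3.3, and let $N=\min(n,p)$. If $\sqrt N\le12\Delta$, the empty model suffices. Otherwise multiply the target by $(1-12\Delta/\sqrt N)^{12}$, and round the new value of $s$ down. This moves the target by at most $C\Delta$. By Lemma A.1(c), it also ensures

$$\sqrt{\Psi(s,\alpha)}\le\sqrt n-12\Delta,\qquad \sqrt{t+v}\le\sqrt N-12\Delta .$$

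Use the signal (6), and work on the event of Lemma 3.3. As $\lambda\to0$, the fit tends to the projection of $y$ on the column space of $X$. Almost surely this projection is not spanned by fewer than $N$ columns. Thus the last knot has $R\ge N-1$, and Lemma 3.4(i) forces $\widehat\alpha<\alpha$ there.

Let $\widehat\lambda$ be the largest knot with $\widehat\alpha\le\alpha$. Either its model is empty, or (i) applies to the preceding knot, whose counts are at most one smaller. In both cases $\sqrt T\le\sqrt t+4\Delta$ and $\sqrt V\le\sqrt v+4\Delta$ at $\widehat\lambda$. Hence $\sqrt R\le\sqrt n-6\Delta$, and (ii) gives the matching lower bounds. ∎

### 3.3 Proof of Theorem 2

For vectors of either length, write $\langle x,x'\rangle_n=x^\top x'/n$ and $\|x\|_n=\|x\|/\sqrt n$. Call a sequence of deterministic vectors $D$ **flat** if

$$\lim_{K\to\infty}\limsup_n\ \frac1n\sum_iD_i^2\mathbf 1\{|D_i|>K\}=0 .$$

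The following form of Gordon's inequality is proved in Appendix B. The vector $U$ accounts for the large coordinates of $x$, to which no central limit theorem applies.

**Lemma 3.5.** *There are events $\Omega_n$, determined by $X$ and with probability tending to one, on which deleting $o(n)$ columns leaves $X$ with operator norm at most $C_\delta\sqrt n$. They have the following property along any subsequence.*

*Let $Y$ be $X/\sqrt n$ or $X^\top/\sqrt n$. Let $\mathcal C_n$ be a deterministic set of pairs $(x,w)$ with $\|x\|_n\le1$ and $|w_i|\le D_i$, where $D$ is flat. Suppose that, with probability at least $1/n$, the event $\Omega_n$ holds and*

$$\inf_{\mathcal C_n}\|Yx-w\|_n\le m+o(1).$$

*Then there is a random vector $U$ with i.i.d. centered entries, whose squares are uniformly integrable in $n$, for which the following holds. Let $g,\xi$ be standard Gaussian vectors, with $g,\xi,U$ independent. With probability tending to one, there are $(x,w)\in\mathcal C_n$ and a vector $x'$, obtained by setting $o(n)$ coordinates of $x$ to zero, such that*

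$$\|x'\|_n^2+\mathbb EU_1^2=\|x\|_n^2+o(1),\qquad \big\|\,\|x'\|_n\xi+U-w\,\big\|_n\le m+\langle g,x'\rangle_n+o(1).$$

**Lemma 3.6.** *Assume the setting of Theorem 2(a), and fix $\bar\alpha<\infty$ and $\omega>0$. With probability tending to one, every solution with $\widehat\alpha\le\bar\alpha$ is $\omega\sqrt n$-consistent and has $\sqrt R\le(1+\omega)\sqrt n$.*

*Proof.* **Reduction to a limiting law.** Realize $\zeta$ as the initial segment of one i.i.d. sequence, and condition on that sequence. Almost surely $\zeta$ is flat and $\|\zeta\|_n\to1$. To a solution $b$ with $\widehat\alpha\le\bar\alpha$, attach the configuration

$$\tau^2=\frac{\sigma^2+\|b-\beta\|^2}n,\quad \mu=\frac\beta\tau,\quad h=\frac{b-\beta}\tau,\quad \nu=\frac\sigma{\tau\sqrt n},\quad \theta=\frac r{\|r\|_n},\quad u=\frac{X^\top\theta}{\sqrt n},$$

together with $\widehat\alpha$, $m=\|\nu\zeta-Xh/\sqrt n\|_n$ and $\varrho=\langle\theta,\zeta\rangle_n$. Then $\|h\|_n^2+\nu^2=1$ and $\langle u,h\rangle_n=\nu\varrho-m$. Each $u_j$ is a subgradient of $\widehat\alpha|\cdot|$ at $\mu_j+h_j$. In particular, $m$ is bounded.

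The *state* of a configuration consists of $(\widehat\alpha,\nu,m,\varrho)$ and the empirical law of $(\mathbf 1\{j\in S\},\mu_j,h_j,u_j)$. We allow $\mu_j\in[-\infty,\infty]$, so that under weak convergence the states lie in a compact metric space.

Suppose the lemma fails, and cover this space by finitely many small balls, with radii decreasing slowly to zero. Along a subsequence, we obtain deterministic sets $\mathcal Z_n$ of configurations with three properties:

- all their members violate the conclusion;
- their states converge uniformly to a single limit;
- with probability at least $1/n$, the event $\Omega_n$ holds and some solution has its configuration in $\mathcal Z_n$.

Denote the limit by $(\alpha,\nu,m,\varrho)$ and the law of $(\iota,\mu,H,Z)$. Write $\mathsf E=\delta^{-1}\mathbb E$. Let $f(h)=\alpha(|\mu+h|-|\mu|)$, read as $\pm\alpha h$ when $\mu=\pm\infty$. Passing to the limit gives

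$$Z\in\partial f(H),\qquad \mathsf EH^2+\nu^2\le1,\qquad \mathsf E[ZH]=\nu\varrho-m .\tag{7}$$

Each $\arctan|\beta_j/\tau|$ decreases in $\tau$, and the average over $j$ converges uniformly on $\mathcal Z_n$. Hence any two vectors $\mu$ from $\mathcal Z_n$ satisfy $p^{-1}\sum_j|\arctan\mu_j-\arctan\mu_j'|=o(1)$. The law of large numbers therefore makes an external i.i.d. vector empirically independent of $(\iota,\mu)$ in the limit, uniformly over $\mathcal Z_n$.

**Two couplings.** Apply Lemma 3.5 to $Y=X/\sqrt n$ and the pairs $(h,\nu\zeta)$ from $\mathcal Z_n$. The vectors $\xi,U,\zeta$ are asymptotically orthogonal, so the norm in its conclusion tends to $1$. Also $\langle g,h'\rangle_n=\langle g,h\rangle_n+o(1)$. Take a subsequential limit of the joint empirical laws along typical realizations. This couples $(\iota,\mu,H,Z)$ with a standard normal $W$, independent of $(\iota,\mu)$, so that

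$$\mathsf E[WH]\ge1-m .\tag{8}$$

Next apply the lemma to $Y=X^\top/\sqrt n$ and the pairs $(\theta,u)$, with error zero. Pass to a subsequence on which $\|\theta'\|_n\to c\in[0,1]$. Flatness gives $\langle\theta',\zeta\rangle_n\to\varrho$. Since $g$ and $\zeta$ are asymptotically orthonormal, $\langle g,\theta'\rangle_n^2\le c^2-\varrho^2+o(1)$.

We thus obtain a second coupling, with a standard normal $W'$ and a centered variable $U$ of variance $1-c^2$. In it, $(\iota,\mu)$, $W'$ and $U$ are independent, and

$$\mathsf E(Z-cW'-U)^2\le c^2-\varrho^2 .\tag{9}$$

**Identifying the limit.** Suppose first that $c=0$. Then $\varrho=0$, and $Z=U$ is centered, has variance one and is independent of $\mu$. This forces $\alpha\ge1$ and $|\mu|<\infty$ almost surely. Conditioning on $\mu$ in (7) gives $-m=\alpha\,\mathsf E|\mu+H|$. Hence $m=0$ and $H=-\mu$, which contradicts (8).

So $c>0$. With $f^*$ the convex conjugate of $f$, define

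$$\psi(y)=\max_h\Big\{yh-f(h)-\frac c2h^2\Big\}=\min_u\Big\{f^*(u)+\frac{(y-u)^2}{2c}\Big\}.$$

Inserting $h=H$ and $u=Z$, and using (7)–(9), we get

$$\mathsf E\psi(cW)\ge c(1-m)-\mathsf Ef(H)-\frac c2(1-\nu^2),\qquad \mathsf E\psi(cW'+U)\le\mathsf Ef^*(Z)+\frac{c^2-\varrho^2}{2c}.$$

Since $f(H)+f^*(Z)=ZH$, subtraction yields

$$\mathsf E\psi(cW'+U)-\mathsf E\psi(cW)\le-(1-c)m-\frac{(\varrho-c\nu)^2}{2c}\le0 .$$

For each $\mu$, the function $\psi$ is convex and not affine, so its Gaussian smoothing is strictly convex. By Jensen's inequality, the left side is positive unless $U=0$. Therefore $c=1$, and all the inequalities used are equalities. In particular:

- $H=\eta_\alpha(\mu+W)-\mu$, with the limiting interpretation at infinite $\mu$;
- $Z$ is the projection of $\mu+W'$ on $[-\alpha,\alpha]$;
- $\nu^2+\mathsf E\rho(\mu,\alpha)=1$;
- by Stein's identity, $\mathsf E\pi(\mu,\alpha)=\mathsf E[WH]=1-m\le1$.

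**Counting.** A coordinate is selected exactly when $\mu_j+h_j\ne0$, and in that case $|u_j|=\widehat\alpha$. The first condition is open and the second is closed. So, along $\mathcal Z_n$,

$$\mathbb P(\iota=1,\ \mu+H\ne0)\le\liminf T/p\le\limsup T/p\le\mathbb P(\iota=1,\ |Z|=\alpha).$$

Both ends equal $\mathbb E[\iota\,\pi(\mu,\alpha)]$. The same argument gives $V/p\to(1-\epsilon)a(\alpha)$. The functions $\pi$ and $\rho$ are bounded and continuous on $[-\infty,\infty]\times[0,\bar\alpha]$. Hence the members of $\mathcal Z_n$ are $o(\sqrt n)$-consistent and have $R\le n+o(n)$, which is a contradiction. ∎

*Proof of Theorem 2.* On $\Omega_n$, the KKT conditions and the operator norm bound give

$$R\le C_\delta^2\,n/\widehat\alpha^2+o(n).\tag{10}$$

So all solutions with $R\ge\omega p$ have bounded $\widehat\alpha$. By Lemmas 3.1 and 3.6, they lie within $o_{\mathbb P}(\sqrt p)$ of $\mathcal K$. Definition 2.1 makes sense for real parameters, and every limit of points of $\mathcal K_{n,p,k}/p$ lies in $\mathcal K_{\delta,1,\epsilon}$. Part (a) now follows from Lemma 2.2.

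For (b), Lemma 2.2, Lemma A.1(c) and a diagonal argument reduce the problem to points of $\mathcal K_{\delta,1,\epsilon}$ with parameters $(s_0,\alpha)$ satisfying $\Psi<\delta$ and $t+v<\min(\delta,1)$. Use the signal (6) with $s=\lfloor s_0k/\epsilon\rfloor$ and $\Delta=\omega\sqrt n$, where $\omega$ is small.

The Marchenko–Pastur law [3] gives $\operatorname{rank}X=\min(n,p)-o_{\mathbb P}(n)$. As in Section 3.2, all solutions have $R\ge\operatorname{rank}X$ for small $\lambda$. By (10) and Lemmas 3.6 and 3.4(i), they have $\widehat\alpha<\alpha$.

The fit is unique and continuous in $\lambda$, and $\widehat\alpha\to\infty$ as $\lambda\to\infty$. Let $\widehat\lambda$ be the largest penalty with $\widehat\alpha=\alpha$. The two parts of Lemma 3.4 place every solution at $\widehat\lambda$ within $6\omega\sqrt n$ of $(t(s,\alpha),v(\alpha))$. Letting $\omega\to0$ slowly completes the proof. ∎

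## 4 Conclusions and Future Works

The Lasso tradeoff diagram is determined by $n$, $p$ and $k$ alone. For Gaussian designs it holds in finite samples, whatever the signal, noise and penalty. Under linear sparsity it holds for all i.i.d. designs with mean zero and finite variance, although a gross outlier can then break it.

Three questions remain open here. We do not know how much of the factor $\sqrt{\log(np)}$ is needed at a fixed confidence level. Theorem 2 gives no rate, and it would be useful to know which moment conditions restore the Gaussian one. Finally, we have not determined the diagram for correlated designs, where it must depend on the covariance.

## Appendix A. Basic Lemmas

Let $\kappa(\alpha)=(1+\alpha^2-\rho_0)/(1-a)$, with $\kappa(0)=2$. Then

$$\Psi(s,\alpha)=p\rho_0+\kappa\,\big(t(s,\alpha)-ka\big).\tag{11}$$

**Lemma A.1.**

*(a) For all $\mu$ and $\alpha$,*

$$a\le\pi\le a+|\mu|,\qquad \mu^2(1-\pi)\le\rho\le\min(\rho_0+\mu^2,\,1+\alpha^2),\qquad \rho\ge\rho_0+\kappa(\pi-a).$$

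*(b) If $\Psi(s',\alpha')>t(s',\alpha')+v(\alpha')$, then $\Psi(s,\alpha)\ge\Psi(s',\alpha')$ for all $s\ge s'$ and $\alpha\ge\alpha'$.*

*(c) If $(t,v)$ has parameters $(s,\alpha)$ and $0<c<1$, then $(ct,cv)$ has parameters $(s_c,\alpha_c)$ with $0\le s_c\le k$ and $\Psi(s_c,\alpha_c)\le c^{1/6}\Psi(s,\alpha)$.*

*Proof.* (a) We may assume $\mu,\alpha>0$. The first two chains follow from $\partial_\mu\pi=\phi(\alpha-\mu)-\phi(\alpha+\mu)$, from $\partial_\mu\rho=2\mu(1-\pi)$, and from the definition of $\rho$. Integration by parts gives

$$\frac{\partial_\mu\rho}{\partial_\mu\pi}=\frac{2\mu\int_0^\alpha\phi(x)\cosh(\mu x)\,dx}{\phi(\alpha)\sinh(\mu\alpha)}=2+\frac2{\phi(\alpha)}\int_0^\alpha x\phi(x)\frac{\sinh(\mu x)}{\sinh(\mu\alpha)}\,dx ,$$

which decreases in $\mu$. So $\rho$ is a concave function of $\pi$, and it lies above the chord joining $\mu=0$ to $\mu=\infty$.

(b) Since $\rho_0'=2\alpha a-4\phi(\alpha)$, we have $\alpha\,\partial_\alpha\Psi=2(\Psi-t-v)$. The sum $t+v$ decreases in $\alpha$. Hence, once $\Psi$ exceeds $t+v$, it keeps increasing in $\alpha$. Also $\partial_s\Psi\ge0$.

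(c) The new parameters are given by $a(\alpha_c)=ca$ and $s_c=cs(1-a)/(1-ca)$. The ratio $\rho_0/a=\mathbb E[(W-\alpha)^2\mid W>\alpha]$ decreases in $\alpha$, so $\rho_0(\alpha_c)\le c\rho_0(\alpha)$.

Next, $\kappa=2+\alpha^2-\mathbb E[W^2\mid|W|\le\alpha]$. The conditional moment is increasing and at most $\alpha^2/3$. The normal hazard rate $-a'/a$ is at least $\max(\alpha,\sqrt{2/\pi})$. Therefore

$$\frac{\kappa'}\kappa\le\frac\alpha{1+\alpha^2/3}\le\frac56\max\big(\alpha,\sqrt{2/\pi}\big)\le-\frac56\,\frac{a'}a .$$

Integrating gives $\kappa(\alpha_c)\le c^{-5/6}\kappa(\alpha)$. Since $t-ka$ is multiplied by $c$, the claim follows from (11). ∎

*Proof of Lemma 2.2.* Let $0<t\le k$. Points with $v=0$ correspond to neither set, and the corner $(k,p-k)$ corresponds to a point of either set exactly when $p\le n$. For the other points, define $\alpha>0$ by $v=(p-k)a$, and put $s_t(\alpha)=(t-ka)/(1-a)$.

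The condition $\mathrm{fdp}\le1-\epsilon$ says $s_t(\alpha)\ge0$. The condition $\frac\epsilon\delta\mathrm{tpp}+\mathrm{fdp}\le1$ says $t+v\le n$. Equation (1) reads $\Psi(s_t(\alpha),\alpha)=n$, and $\mathrm{fdp}\ge q^\star(\mathrm{tpp})$ says $\alpha\le\alpha^\star$.

If $\Psi\le n$, there is a root at or beyond $\alpha$, because $\Psi(s_t(\alpha),\alpha)\to\infty$ as $\alpha\to\infty$. If instead $\Psi>n\ge t+v$, there is no such root, by Lemma A.1(b) and the monotonicity of $s_t$. This proves the first claim.

By Lemma A.1(c), each ray with $\mathrm{fdp}\in(0,1-\epsilon]$ meets $\mathcal K$ arbitrarily near the origin. This gives density. ∎

## Appendix B. A Comparison Lemma for Finite-Variance Designs

We use two published results.

- **Regularization [13, Theorem 1.1].** Let an $N\times N$ matrix have i.i.d. entries with mean zero and variance one, and let $0<\varepsilon\le1/6$. With probability at least $1-7\exp(-\varepsilon N/12)$, zeroing out some $\varepsilon N\times\varepsilon N$ submatrix leaves operator norm at most $C\varepsilon^{-1/2}\log(1/\varepsilon)\sqrt N$.
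- **Gordon's inequality [8].** Let $G,g,\xi,g_0$ be independent and standard Gaussian. For finite index sets and any deterministic $\varphi$,

$$\mathbb E\min_{(x,w)}\max_\theta\big\{\theta^\top Gx+g_0\|\theta\|\|x\|+\varphi(x,w,\theta)\big\}\ge\mathbb E\min_{(x,w)}\max_\theta\big\{\|x\|\,\xi^\top\theta-\|\theta\|\,g^\top x+\varphi(x,w,\theta)\big\}.$$

*Proof of Lemma 3.5.* **Truncation.** Form $X^0$ by truncating, centering and rescaling the entries of $X$ to variance one. Let the truncation level tend to infinity so slowly that $|X^0_{ij}|\le\log n$ and, by the Bai–Yin theorem [3], $\|X^0\|\le2(\sqrt n+\sqrt p)$ with probability tending to one.

The entries of $X-X^0$ are i.i.d. and centered, with standard deviation $\varpi_n\to0$. Embed this matrix in a square one, and apply the regularization theorem with $\varepsilon_n=\max(\varpi_n,n^{-1/2})$. Outside a submatrix with $O(\varepsilon_nn)$ rows and columns, $X-X^0$ has norm $o(\sqrt n)$. Let $\Omega_n$ be the event that both norm bounds hold, and define $Y^0$ from $X^0$ as $Y$ is defined from $X$.

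Choose $b_n\to\infty$ with $b_n\le\log n$ and $b_n^2\varepsilon_n\to0$, and put

$$\Theta=\{\theta:\|\theta\|_n=1,\ \|\theta\|_\infty\le b_n\}.$$

Zeroing the coordinates of $\theta\in\Theta$ in the exceptional rows changes it by $o(1)$ in $\|\cdot\|_n$. Hence on $\Omega_n$, uniformly over $\mathcal C_n$,

$$\max_{\theta\in\Theta}\langle\theta,Y^0x-w\rangle_n\le\|Yx-w\|_n+o(1).\tag{12}$$

**Separating the large coordinates.** Let $M_i=(\log n)^{4i}$. For each $x$ there is $1\le i\le\sqrt{\log n}$ such that the coordinates with modulus in $(M_i,M_{i+1}]$ have total squared $\|\cdot\|_n$ norm at most $2/\sqrt{\log n}$. Note that $M_{i+1}=n^{o(1)}$.

Let $x'$ keep the coordinates of modulus at most $M_i$. Let $x''$ keep those above $M_{i+1}$, rounded toward zero to integers. Then $\|x-x'-x''\|_n=o(1)$, and $x'$ differs from $x$ in $o(n)$ coordinates.

Call $(i,x'')$ the *type* of $x$. Since $x''$ has at most $n/M_{i+1}^2$ nonzero entries, the number of types with a given $i$ is at most $\exp(Cn/(M_i^2\log^7n))$. For each type that occurs in $\mathcal C_n$, let

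$$\Gamma=\inf_{(x,w)\text{ of this type}}\ \max_{\theta\in\Theta}\ \langle\theta,Y^0x'+Y^0x''-w\rangle_n .$$

Changing one entry of $X^0$ that multiplies coordinate $j$ changes $\Gamma$ by at most $2(M_i+|x_j''|)n^{-3/2}\log^2n$. The bounded differences inequality gives

$$\mathbb P\big(\Gamma\le\mathbb E\Gamma-1/\log n\big)\le\exp\big(-cn/(M_i^2\log^6n)\big).$$

The union of these events over all types has probability $o(1/n)$. By (12) and the hypothesis, some deterministic type therefore has $\mathbb E\Gamma\le m+o(1)$.

Fix this type, and set $U=Y^0x''$. Its entries are i.i.d. and centered, with variance $\|x''\|_n^2$. To see that their squares are uniformly integrable, split each entry of $X^0$ into a bounded centered part and a centered part of small variance. The first part contributes a bounded fourth moment to $U_1$, and the second contributes a small variance.

**Replacing the small coordinates.** Condition on $U$. Each $x'$ vanishes on the support of $x''$, so the columns that multiply $x'$ are independent of $U$. Replace both index sets in $\Gamma$ by Euclidean $1/n$-nets, which have $\exp(O(n\log n))$ points. Then replace the maximum and minimum by their log-sum-exp versions at inverse temperature $n\log^2n$. These changes cost $o(1)$ in expectation.

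The third derivative of the smoothed quantity in one entry of $X^0$ is at most

$$C(n\log^2n)^2\big(b_nM_i\,n^{-3/2}\big)^3=n^{-5/2+o(1)} .$$

By Taylor's formula, replacing the at most $np$ relevant entries one at a time by standard Gaussians changes the expectation by at most $n^{-1/2+o(1)}$. Gordon's inequality, whose $g_0$ term is $O(n^{-1/2})$ here, now gives $\mathbb E\Gamma'\le m+o(1)$ for

$$\Gamma'=\inf_{(x,w)\text{ of this type}}\Big\{\max_{\theta\in\Theta}\big\langle\theta,\|x'\|_n\xi+U-w\big\rangle_n-\langle g,x'\rangle_n\Big\}.$$

The Efron–Stein inequality gives $\operatorname{Var}\Gamma'\le C(M_i^2+b_n^2)/n\to0$. So $\Gamma'\le m+o(1)$ with probability tending to one.

It remains to replace the maximum by a norm. Let $y=\|x'\|_n\xi+U-w$, and let $y^\circ$ keep its coordinates of modulus at most $\sqrt{b_n}$. Since $|y_i|\le|\xi_i|+|U_i|+D_i$, we have $\|y-y^\circ\|_n=o_{\mathbb P}(1)$ uniformly. Either $y^\circ/\|y^\circ\|_n\in\Theta$ or $\|y^\circ\|_n<b_n^{-1/2}$. In both cases $\max_\Theta\langle\theta,y\rangle_n\ge\|y\|_n-o_{\mathbb P}(1)$, which finishes the proof. ∎

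## Appendix C. Sharpness

**The error in Theorem 1(a).** Let $p=2k$, so that $v\le t$ on $\mathcal K$. Use standard Gaussian noise, and let $\beta\to0$. The law of the data converges in total variation to one in which the columns are exchangeable. Hence, for an integer $1\le x\le\min(n,k)/2$, the first model of size $x$ is in the limit a uniformly random set.

This set avoids $S$ with probability $\binom kx/\binom{2k}x\ge3^{-x}$. In that case its distance from $\mathcal K$ is at least $\sqrt x$. An error of order $\sqrt{\log(1/\gamma)}$ is therefore unavoidable whenever $1\le\log(1/\gamma)\le\min(n,k)/2$. This is the order of $\sqrt L$ when $\gamma\le1/(np)$.

The same example makes $V$ hypergeometric at each model size $R\le\min(n,k)$. So the factor $R^{-1/2}$ in (2) is also of the right order.

*Proof of Proposition 2.3.* Fix a small $q>0$, and let $c=\sqrt{(1-q)/q}$. Let each entry of $X$ equal $-c$ with probability $q$ and $1/c$ otherwise. Take $\beta_j=1$ on $S$ and $z=(M,0,\dots,0)$.

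Let $J=\{j:X_{1j}=-c\}$, and let $X'$ and $y'$ be the data without the first row. Let $b$ be the least-squares fit of $y'$ on $X'_J$ under the constraint $b\le0$, extended by zeros. Its residual $r'$ satisfies $X_j'^\top r'\ge0$ on $J$, with equality when $b_j<0$.

Put $r=y-Xb$ and $\lambda=cr_1$. Then

$$X_j^\top r=-\lambda+X_j'^\top r'\quad(j\in J),\qquad X_j^\top r=\lambda/c^2+X_j'^\top r'\quad(j\notin J).$$

The design takes finitely many values, and $b$ does not depend on $M$. So for a large enough deterministic $M=M_n$, the KKT conditions hold and $b$ is a Lasso solution.

Let $w=b_J+X_J'^\top r'/n$ and $w^0=X_J'^\top y'/n$. Then

$$b_J=\min(w,0),\qquad w-w^0=(I-X_J'^\top X_J'/n)\,b_J .$$

The set $J$ is independent of $X'$ and has size about $qp$. The Bai–Yin theorem therefore gives $\|w-w^0\|\le C\sqrt q\,\|w\|$ with probability tending to one, where $C$ does not depend on $q$.

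Apply the central limit theorem to pairs of coordinates of $w^0$, whose fourth moments are bounded. The empirical laws of $w^0$ on $J\cap S$ and $J\setminus S$ converge, with second moments, to $N(1,\epsilon/\delta)$ and $N(0,\epsilon/\delta)$. Thus $w$ and $w^0$ differ in sign on an $O(q^{1/3})$ fraction of $J$, and with probability tending to one,

$$\frac V{|J|}=\frac{1-\epsilon}2+O(q^{1/3}),\qquad \frac T{|J|}=\epsilon\,\Phi\big(-\sqrt{\delta/\epsilon}\big)+O(q^{1/3}).$$

Since $\Phi(-\sqrt{\delta/\epsilon})<1/2$, a small enough $q$ gives a model of size proportional to $p$ whose FDP exceeds $1-\epsilon$ by a positive constant. ∎
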